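\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Chevalley's formula for reductive groups]{Chevalley's ambiguous class number formula for an arbitrary reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

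\begin{abstract}
We extend Chevalley's ambiguous class number formula from tori to all connected reductive groups over a global field, for every finite Galois extension and every level. A weighted count of the ambiguous classes is expressed as a finite sum of products of local factors, indexed by the cohomology of the units. For indefinite groups all weights equal one. For the remaining groups we also obtain the unweighted count, by adding finitely many masses of smaller groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $K/F$ be a Galois extension of global fields, of finite degree $n$ and with group $G$. Fix a nonempty finite set $S$ of primes of $F$ which includes the archimedean ones. Given a prime $v$ of $F$, we put $K_v=K\otimes_FF_v$, choose a prime $w$ of $K$ above $v$ and write $e_v$ for its ramification index. We write $[M]$ for the cardinality of a finite set $M$. A class over $K$ is \emph{ambiguous} if $G$ fixes it. For $S$-ideal class groups, the count of ambiguous classes goes back to Chevalley \cite{Ch}.

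\begin{theorem}\label{chev}
If $G$ is cyclic, then
\[
\frac{[C_{K,S}^{\,G}]}{[C_{F,S}]}=\frac{\prod_{v\in S}[K_w:F_v]\,\prod_{v\notin S}e_v}{n\,[\cO_{F,S}^*:\cO_{F,S}^*\cap N_{K/F}K^*]}.
\]
\end{theorem}

There is a cohomological version for arbitrary $G$, which Gonz\'alez-Avil\'es \cite{GA1} extended to the N\'eron--Raynaud class group of any $F$-torus $T$. His formula contains the order of a subgroup of $H^1(G,T(K)/E)$, where $E$ is the group of units of $T$. This subgroup is itself a quotient of the group being counted. In \cite{GA2} he described the kernel and cokernel of the capitulation map under hypotheses on $S$ and $T$. Gras \cite{Gr} and Li--Yu \cite{LY} treat ray class groups in cyclic extensions. All these results concern commutative groups.

Here we treat an arbitrary connected reductive $F$-group $H$. Let $W=\prod_vW_v$ be an open subgroup of $H(\A_K)$ such that $W_v=H(K_v)$ for $v\in S$ and $W_v$ is compact and $G$-stable for $v\notin S$. Let $W_F=\prod_vW_{F,v}\subset W^G$ be an open subgroup of $H(\A_F)$ with $W_{F,v}=H(F_v)$ for $v\in S$. The class sets are
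\[
C_K=H(K)\backslash H(\A_K)/W,\qquad C_F=H(F)\backslash H(\A_F)/W_F .
\]

Let $\overline H$ be the product of those $F$-simple factors of the adjoint group whose $K_v$-points are compact for all $v\in S$. We call $H$ \emph{indefinite} if $\overline H=1$. The group $H(K)\rtimes G$ acts on $H(\A_K)/W$. For $x\in C_K$, let $\wt\Delta_x$ be the image in $\overline H(K)\rtimes G$ of the stabilizer of a point above $x$. This group is finite, and it maps onto $G$ exactly when $x$ is ambiguous. Put $\Delta_x=\wt\Delta_x\cap\overline H(K)$, and define $\Delta_y\subset \overline H(F)$ for $y\in C_F$ in the same way. Set
\[
m(x)=\frac{[\{\text{subgroups of $\wt\Delta_x$ mapping isomorphically onto $G$}\}]}{[\Delta_x]},
\]
\[
M_{K/F}=\sum_{x\in C_K^G}m(x),\qquad M_F=\sum_{y\in C_F}\frac1{[\Delta_y]}.
\]

Proposition \ref{red} replaces $(H,W,W_F)$ by an explicit \emph{standard} triple, whose derived group $D$ is the simply connected cover of $\overline H$. This changes neither the $G$-set $C_K$ nor the weights $m(x)$. It leaves $C_F$ and $M_F$ unchanged as well, unless some simple factor is compact at all primes of $S$ over $F$ but not over $K$; in that case $C_F$ is replaced by the set of spinor genera with respect to such factors. For a torus no replacement is needed.

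Assume then that the triple is standard. Let $Z$ be the center of $H$, let $\nu\colon H\to T=H/D$ be the projection, and put
\begin{gather*}
E=Z(K)\cap W,\qquad E_F=E\cap W_F,\qquad A=H^1(G,T(\A_K)/T(K)),\\
\Sh=\Ker[H^1(G,T(K))\to H^1(G,T(\A_K))].
\end{gather*}
The groups $A$ and $\Sh$ are finite. For $\eta\in H^2(G,E)$ and $\kappa$ in the dual group $A^\vee$, formula \eqref{loc} below defines a local factor $\ell_v(\eta,\kappa)$. It is a finite sum over the classes of maps $G\to W_v$ with coboundary $\eta$, and it equals $1$ for almost all $v$.

\begin{main}
{\rm (a)} We have
\[
\frac{M_{K/F}}{M_F}=\frac{[\Sh]\,[E^G:E_F]}{[A]\,[H^1(G,E)]}\sum_{\eta\in H^2(G,E)}\ \sum_{\kappa\in A^\vee}\ \prod_v\ell_v(\eta,\kappa).
\]
If all the $\Delta_x$ are trivial, in particular if $H$ is indefinite, the left-hand side is $[C_K^G]/[C_F]$.

{\rm (b)} In all cases,
\[
[C_K^G]=M_{K/F}+\sum_B\frac{\omega(B)}{a(B)}\,M_B\prod_v\ell_v(B).
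\]
Here $B$ runs over finitely many conjugacy classes of subgroups of $H(K)\rtimes G$, and $M_B$ is a mass of the centralizer of $B$, which has smaller dimension than $H$. The terms are defined before Theorem \ref{exact}.
\end{main}

In Section 4 we specialize to indefinite groups. For tori we compute the same ratio as \cite{GA1}, without the term $H^1(G,T(K)/E)$ and with explicit local factors at all primes, wild ones included. For cyclic $G$ the units then enter only through indices over $F$, as in Theorem \ref{chev}. In Section 5 we evaluate the local factors of a reductive group at tame primes of good reduction. We then work out both parts of the theorem for quaternion algebras, and see that the weights in (a) cannot be dropped.

Several ideas in the proof have earlier sources. Sorting Galois fixed points by nonabelian $1$-cocycles is Rohlfs' method for computing Lefschetz numbers \cite{Ro1,Ro2}; see also \cite[\S4]{Ki}. We twist the cocycles by $H^2(G,E)$ in order to reach the ambiguous classes which carry no cocycle. Lemma \ref{siegel} is a Siegel formula for a homogeneous space, in the spirit of \cite{BR}. For cyclic $G$, the sum over $\kappa$ and part (b) have counterparts in the twisted trace formula \cite{La}. The use of strong approximation to abelianize class sets is classical; see \cite[Ch.~8]{PR} and \cite{GA3}.

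\section{Preliminaries}

Let $k$ be a global field and $D$ a simply connected semisimple $k$-group. We use the following facts.
\begin{itemize}
\item[(P1)] $H^1(k_v,D)=1$ for nonarchimedean $v$, and the map $H^1(k,D)\to\prod_{v\mid\infty}H^1(k_v,D)$ is injective \cite[Theorems 6.4, 6.6]{PR}, \cite{BT,Ha}.
\item[(P2)] If no $k$-simple factor of $D$ is compact over $k_S=\prod_{v\in S}k_v$, then $D(k)D(k_S)$ is dense in $D(\A_k)$ \cite[Theorem 7.12]{PR}, \cite{Pr}.
\item[(P3)] The Tamagawa number of $D$ is $1$ \cite{Ko2,GL}.
\item[(P4)] Let $V$ be a homogeneous space of a connected reductive $k$-group with connected reductive geometric stabilizers. Suppose that, over a separable closure, $V$ is isomorphic to the variety of a simply connected semisimple group. If $V(\A_k)\ne\emptyset$, then $V(k)\neq\emptyset$.
\end{itemize}
In (P4), $V$ has geometrically trivial Picard group and only constant units, so its algebraic Brauer classes are constant. The assertion is therefore a case of \cite[Theorem 2.2]{Bo} and \cite[Theorem 2.5]{DH}.

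We also use Lang's theorem, real approximation and the finiteness of class sets \cite{PR,Co}. If $\pi\colon H_1\to H_2$ is a surjection of connected reductive groups with kernel $D$, then (P1), Lang's theorem and real approximation give
\begin{equation}\label{pi}
H_2(k)\,\pi H_1(\A_k)=H_2(\A_k),\qquad H_2(k)\cap\pi H_1(\A_k)=\pi H_1(k).
\end{equation}

If a group $U$ acts on a nonempty set $X$ with finite stabilizers $U_x$, put $\mass(X,U)=\sum_{x\in X/U}[U_x]^{-1}$, which may be infinite. For a subgroup $U'$,
\begin{equation}\label{mass}
\mass(X,U')=[U:U']\mass(X,U).
\end{equation}
For commensurable groups, $[U:U']$ means $[U:U\cap U']/[U':U\cap U']$.

\smallskip

Consider a triple $(H,W,W_F)$, where $W=\prod W_v$ is open in $H(\A_K)$ and $G$-stable, and $W_F=\prod W_{F,v}$ is open of finite index in $W^G$. We call it \emph{standard} if the following conditions hold:
\begin{itemize}
\item the derived group $D$ of $H$ is simply connected;
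\item for $v\in S$, $D(K_v)$ is compact and $W_v$ has finite index in $H(K_v)$;
\item each $W_v$ has relatively compact image in the adjoint group.
\end{itemize}
For almost all $v$, $W_v$ and $W_{F,v}$ are the integral points of a reductive model $\cH$.

\begin{proposition}\label{red}
Let $(H,W,W_F)$ be as in the Introduction. Write the simply connected cover of the derived group as $N\times D$, where $D$ covers $\overline H$. There is a standard triple with derived group $D$ whose class set over $K$ is $G$-isomorphic to $C_K$, with the same groups $\wt\Delta_x$ up to conjugacy. Its class set over $F$ is the quotient of $C_F$ by $N(\A_F)$. If no simple factor of $N$ is compact over $F_S$, this is $C_F$, with the same groups $\Delta_y$.
\end{proposition}

\begin{proof}
Choose a central extension $1\to R\to H'\to H\to1$ in which $R$ is a quasi-trivial torus and $H'$ has derived group $N\times D$ \cite[Proposition 4.1]{CT}. Let $\pi\colon H'\to H^\flat=H'/N$ be the projection. Take a finite set $\Sigma\supset S$ outside which all these data have good reduction, and so large that the $\Sigma$-class groups of $R$ over $F$ and $K$ vanish. Let $W'_v$ be the preimage of $W_v$ for $v\in\Sigma$, and the group of integral points otherwise. Define $W'_F$ likewise, and put $W^\flat=\pi W'$ and $W_F^\flat=\pi W_F'$.

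For $v\in S$, the groups $W^\flat_v$ and $W_{F,v}^\flat$ have finite index in $H^\flat(K_v)$ and $H^\flat(F_v)$. For $v\in\Sigma\setminus S$, both $W^\flat_{F,v}$ and $(W_v^\flat)^G$ are open and compact modulo $\pi R(F_v)$. It follows that $(H^\flat,W^\flat,W^\flat_F)$ is standard.

The map $H'\to H$ is onto on $K$-points and on adelic points, and the preimage of $W$ is $R(\A_K)W'=R(K)W'$. Hence it induces a bijection of class sets and surjections between the stabilizers in $H'(K)\rtimes G$ and in $H(K)\rtimes G$.

The same holds for $\pi$. By \eqref{pi}, it is onto on class sets. Suppose $\lambda\sigma(\pi g)\in\pi(g')W^\flat$, with $\lambda\in H^\flat(K)$ and $\sigma\in G$. By \eqref{pi}, $\lambda$ lifts to some $\lambda'\in H'(K)$, and then $\lambda'\sigma(g)\in N(\A_K)g'W'$. The group $G$ permutes transitively the $K$-simple factors of each $F$-simple factor of $N$. So (P2) applies to $N_K$ and gives $N(\A_K)g'W'=N(K)g'W'$. We may therefore choose $\lambda'$ with $\lambda'\sigma(g)\in g'W'$. This proves both injectivity on class sets and surjectivity on stabilizers.

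The same arguments over $F$ give the last two assertions.
\end{proof}

From now on the triple is standard. It costs nothing to let $E$ be any $G$-stable subgroup of finite index in $Z(K)\cap W$, and we do so. It is finitely generated by the unit theorem. Let $\wt\Gamma_x\subset H(K)\rtimes G$ be the stabilizer of a point above $x$, and put $\Gamma_x=\wt\Gamma_x\cap H(K)$. We now set $\wt\Delta_x=\wt\Gamma_x/E$ and $\Delta_x=\Gamma_x/E$, and similarly $\Delta_y=\Gamma_y/E_F$ over $F$. These groups are finite, because the image of $\Gamma_x$ in $\overline H(\A_K)$ is discrete and relatively compact. For $E=Z(K)\cap W$ they are the groups of the Introduction.

\smallskip

Let $U$ be a $G$-group and $\eta$ a $2$-cocycle with central values. Put
\[
Z^1_\eta(G,U)=\{c\colon G\to U\mid c_\sigma\,\sigma(c_\tau)=\eta_{\sigma,\tau}\,c_{\sigma\tau}\}.
\]
The group $U$ acts on this set by $(u\cdot c)_\sigma=uc_\sigma\sigma(u)^{-1}$. We write $H^1_\eta(G,U)$ for the set of orbits and $U^c$ for the stabilizer of $c$. Each $c$ defines a twisted action $u\mapsto c_\sigma\sigma(u)c_\sigma^{-1}$ of $G$, with fixed group $U^c$. We denote the twisted $G$-group by ${}_cU$. The map $c'\mapsto c'c^{-1}$ identifies $H^1_\eta(G,U)$ with $H^1(G,{}_cU)$.

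Fix once and for all a cocycle $\eta$ in each class of $H^2(G,E)$. Let $V_\eta$ be the affine $F$-scheme which represents $R\mapsto Z^1_\eta(G,H(K\otimes_FR))$. For $t\in Z^1_{\nu\eta}(G,T(K))$, let $V_{\eta,t}$ be the subscheme defined by $\nu c=t$.

\begin{lemma}\label{var}
If nonempty, $V_\eta$ and $V_{\eta,t}$ are homogeneous spaces of $R_{K/F}H$ and $R_{K/F}D$, with geometric stabilizers $H$ and $D$ respectively. Over a separable closure, $V_{\eta,t}\simeq D^{n-1}$.
\end{lemma}

\begin{proof}
Let $c$ be a point over a field $k\supset K$, and let $R$ be a $k$-algebra. Then ${}_cH(K\otimes_FR)$ is a product of $n$ copies of $H(R)$, permuted simply transitively by $G$. For such a $G$-group the cocycles form one orbit, and the fixed group projects isomorphically onto each factor. So $V_{\eta,k}\simeq H^n/H\simeq H^{n-1}$, and likewise with $D$. Taking $k$ algebraically closed shows that the schemes are smooth. We may then take $k$ to be a separable closure.
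\end{proof}

An element $c\in Z^1_\eta(G,W_v)$ defines an inner form $H_c$ of $H$ over $F_v$, with derived group $D_c$ and quotient $T$, and $W_v^c$ is open in $H_c(F_v)$. Fix an invariant differential form of top degree on $D$. It is invariant under inner automorphisms, so it gives Haar measures on all inner forms. Put
\[
[W_v^c:W_{F,v}]=[\nu W_v^c:\nu W_{F,v}]\,\frac{\vol(W_v^c\cap D_c(F_v))}{\vol(W_{F,v}\cap D(F_v))}.
\]
The volumes are those of compact open subgroups. The groups $\nu W^c_v$ and $\nu W_{F,v}$ are commensurable, because both are open and compact modulo $\nu(Z(F_v)\cap W_{F,v})$. If $W_v$ is compact, this index is the ratio of the volumes of $W_v^c$ and $W_{F,v}$ for corresponding measures on $H_c$ and $H$. If $c$ is trivial, it is the usual index.

\begin{lemma}\label{fin}
The set $H^1_\eta(G,W_v)$ is finite. For almost all $v$ it has a single element $c$, and $[W^c_v:W_{F,v}]=1$.
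\end{lemma}

\begin{proof}
By Lemma \ref{var} the orbit maps are smooth, so the orbits of $W_v$ are open. For archimedean $v$, finiteness follows because $V_\eta(F_v)$ has finitely many connected components. For other $v$, the valuations of the rational characters of $H$ give a $G$-homomorphism $f$ from $W_v$ onto a lattice $L$, with compact kernel. As $H^1(G,L)$ is finite, every orbit meets one of finitely many compact sets $\{c: f\circ c=\text{const}\}$. This proves finiteness.

Now let $v$ be an unramified prime at which $W_v$ and $W_{F,v}$ come from a reductive model $\cH$. Then $\eta$ takes values in the $\cO_{K_v}$-points of a maximal torus of $\cH$. These form a cohomologically trivial $G$-module, so some $c$ exists. By Lang's theorem its class is unique, and the twisted model is isomorphic to $\cH$.
\end{proof}

Put $\cC_T=T(\A_K)/T(K)$, and let $Y$ be the cocharacter lattice of $T$. Let $L\supset K$ be a finite Galois extension of $F$ which splits $T$, with idele class group $\cC_L$. Then $\cC_T$ has finite index in $(Y\otimes\cC_L)^{\Gal(L/K)}$. The first $G$-cohomology group of the latter embeds in $\widehat H^{-1}(\Gal(L/F),Y)$, by inflation and the Tate--Nakayama theorem. So $A=H^1(G,\cC_T)$ is finite. If $T$ splits over $K$, then $A=\widehat H^{-1}(G,Y)$.

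The coboundaries form a $\sigma$-compact subgroup of finite index in $Z^1(G,\cC_T)$, hence an open subgroup. Each $\kappa\in A^\vee=\Hom(A,\mathbb C^*)$ therefore extends to a continuous character of the group of all maps $G\to\cC_T$. We fix such extensions, taking the trivial one for $\kappa=1$, and define
\begin{equation}\label{loc}
\ell_v(\eta,\kappa)=\sum_{c\in H^1_\eta(G,W_v)}\frac{\kappa(\nu c)}{[W_v^c:W_{F,v}]}.
\end{equation}
By Lemma \ref{fin} and the continuity of $\kappa$, this equals $1$ for almost all $v$.

\section{Proof of the main theorem}

Put $\cC=H(K)\backslash H(\A_K)$. For $c\in Z^1_\eta(G,W)$, let $\cC^c$ be the set of cosets $H(K)g$ such that $g\cdot c$ has values in $H(K)$. The group $W^c/E^G$ acts on $\cC^c$ on the right, with finite stabilizers. The empty set is given mass $0$.

\begin{lemma}\label{count}
We have
\[
[H^1(G,E)]\,M_{K/F}=\sum_{\eta\in H^2(G,E)}\ \sum_{c\in H^1_\eta(G,W)}\mass(\cC^c,W^c/E^G).
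\]
\end{lemma}

\begin{proof}
Consider the triples $(\eta,g,c)$ with $g\in H(\A_K)$, $c\in Z^1_\eta(G,W)$ and $g\cdot c\in Z^1_\eta(G,H(K))$. Let $(\gamma,u)\in H(K)\times W$ act by $(g,c)\mapsto(\gamma gu^{-1},u\cdot c)$. The diagonal copy of $E^G$ acts trivially. We compute the mass of this set under $(H(K)\times W)/E^G$ in two ways. Fixing $c$ first gives the right-hand side.

Now fix $g$, with class $x$. Put $\lambda=g\cdot c$. The triples above $g$ correspond to the pairs $(\eta,\lambda)$ with $\lambda\in Z^1_\eta(G,H(K))$ and $\lambda_\sigma\sigma\in\wt\Gamma_x$ for all $\sigma$. Call this set $\Omega$.

Each element of $\Omega$ defines a splitting of $\wt\Delta_x\to G$. Conversely, lift a splitting to a map $\lambda$. Its coboundary is a cocycle with values in $E$. After multiplying $\lambda$ by a map $G\to E$, this coboundary is exactly one of the chosen $\eta$. So the fibers of $\Omega$ over the set of splittings are torsors under $Z^1(G,E)$.

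The group $E/E^G$ acts freely on $\Omega$, through the coboundaries. Hence
\[
\mass(\Omega,\Gamma_x/E^G)=\mass(\Omega/E,\Delta_x)=\frac{[\Omega/E]}{[\Delta_x]}=[H^1(G,E)]\,m(x).
\]
If $x$ is not ambiguous, $\Omega$ is empty. Summing over $x$ proves the lemma.
\end{proof}

Since $\nu\eta$ has values in $T(K)$, the image of $\nu c$ in $\cC_T$ is a cocycle. Let $\ob(c)\in A$ be its class, and put
\[
\cC_T^c=\{y\in\cC_T\mid\sigma(y)=y\,\nu(c_\sigma)\text{ for all }\sigma\}.
\]
This set is empty if $\ob(c)\neq0$, and is a coset of $\cC_T^G$ otherwise. Clearly $\nu$ maps $\cC^c$ into $\cC^c_T$.

\begin{lemma}\label{hasse}
The map $\cC^c\to\cC_T^c$ is onto. Each fiber has the form $D_\lambda(F)\backslash D_\lambda(\A_F)g$. Here $\lambda=g\cdot c$ has values in $H(K)$, $D_\lambda$ is the corresponding inner form of $D$ over $F$, and $g^{-1}D_\lambda(\A_F)g=D(\A_K)^c$.
\end{lemma}

\begin{proof}
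Let $y\in\cC^c_T$. By \eqref{pi}, $y$ is the class of $\nu(g)$ for some $g\in H(\A_K)$, and the fiber of $\cC\to\cC_T$ over $y$ is the image of $D(\A_K)g$. The map $t=\nu(g\cdot c)$ has values in $T(K)$, and $g\cdot c$ is an adelic point of $V_{\eta,t}$. By Lemma \ref{var} and (P4), there is a point $\lambda\in V_{\eta,t}(F)$.

We claim that
\begin{equation}\label{van}
H^1(G,{}_\lambda D(\A_K))=1,\qquad H^1(G,{}_\lambda D(K))=1 .
\end{equation}
We may assume $D\ne1$. For nonarchimedean $v$, the set $H^1(G,{}_\lambda D(K_v))$ embeds in $H^1(F_v,D_\lambda)=1$. For archimedean $v$, the compactness of $D(K_v)$ forces all primes above $v$ to be real. Thus $v$ splits completely in $K$, and the same set is trivial by Shapiro's lemma. For almost all $v$ the integral analogue holds by Lang's theorem. This gives the first equality. It also shows that $H^1(G,{}_\lambda D(K))$ embeds in the locally trivial part of $H^1(F,D_\lambda)$, so the second equality follows from (P1).

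By the first equality in \eqref{van}, we can multiply $g$ on the left by an element of $D(\A_K)$ so that $g\cdot c=\lambda$. Then $H(K)g\in\cC^c$, which proves surjectivity. For $d\in D(\A_K)$, the coset $H(K)dg$ lies in $\cC^c$ if and only if $d\cdot\lambda\in V_{\eta,t}(F)$. By the second equality, this happens if and only if $d\in D(K)D_\lambda(\A_F)$. Finally, $H(K)\cap D_\lambda(\A_F)=D_\lambda(F)$.
\end{proof}

\begin{lemma}\label{siegel}
If $\ob(c)=0$, then
\[
\mass(\cC^c,W^c/E^G)=\frac{[\Sh]\,[E^G:E_F]\,M_F}{\prod_v[W_v^{c}:W_{F,v}]}.
\]
\end{lemma}

\begin{proof}
Put $U=W^c$, $U_0=U\cap D(\A_K)$ and $E_U=T(F)\cap\nu U$. The group $T(\A_F)/T(F)$ has index $[\Sh]$ in $\cC_T^G$. So $U$ has $[\Sh]\,[T(\A_F):T(F)\nu U]$ orbits on $\cC_T^c$. Each point has stabilizer $U'=U\cap\nu^{-1}(E_U)$.

Let $P$ be a fiber of $\cC^c\to\cC^c_T$. By Lemma \ref{hasse} and (P3), $\mass(P,U_0)=1/\vol(U_0)$ for the Tamagawa measure. Put $s=[E^G\cap D(F)]$. Then $\mass(P,U_0E^G/E^G)=s/\vol(U_0)$. Also $[U':U_0E^G]=[E_U:\nu E^G]$. By \eqref{mass} this index is finite, and
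\[
\mass(P,U'/E^G)=\frac{s}{[E_U:\nu E^G]\vol(U_0)}.
\]
Summing over the orbits of $U$ on $\cC_T^c$, we obtain
\begin{equation}\label{ic}
\mass(\cC^c,U/E^G)=\frac{[\Sh]\,s}{\vol(U_0)}\,\mass\big(T(F)\backslash T(\A_F),\nu U/\nu E^G\big).
\end{equation}

Apply \eqref{ic} also to the trivial extension $F/F$, with the groups $W^G$ and $E^G$. It then computes $M'=\mass(H(F)\backslash H(\A_F),W^G/E^G)$. Dividing the two formulas and using \eqref{mass} for $T$, we find
\[
\mass(\cC^c,U/E^G)=\frac{[\Sh]\,M'}{\prod_v[W_v^c:W_v^G]}.
\]
Finally, $M_F=\mass(H(F)\backslash H(\A_F),W_F/E_F)$, which by \eqref{mass} equals $M'\,[W^G:W_F]/[E^G:E_F]$.
\end{proof}

\begin{theorem}\label{weighted}
We have
\begin{align*}
\frac{M_{K/F}}{M_F}&=\frac{[\Sh]\,[E^G:E_F]}{[H^1(G,E)]}\sum_\eta\sum_{\substack{c\in H^1_\eta(G,W)\\ \ob(c)=0}}\ \prod_v\frac1{[W_v^c:W_{F,v}]}\\
&=\frac{[\Sh]\,[E^G:E_F]}{[A]\,[H^1(G,E)]}\sum_\eta\sum_{\kappa\in A^\vee}\prod_v\ell_v(\eta,\kappa).
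\end{align*}
\end{theorem}

\begin{proof}
The first equality combines Lemmas \ref{count} and \ref{siegel}, since $\cC^c$ is empty when $\ob(c)\ne0$. For the second, detect the condition $\ob(c)=0$ by the average over $\kappa$ of $\kappa(\ob c)=\prod_v\kappa(\nu c_v)$. Then use $H^1_\eta(G,W)=\prod_vH^1_\eta(G,W_v)$, which is a finite set by Lemma \ref{fin}.
\end{proof}

If all $\Delta_x$ are trivial, then $m(x)=1$ for every ambiguous $x$, and all $\Delta_y$ are trivial too. This proves part (a) of the Main Theorem.

For cyclic $G$, the remaining cohomology of the units reduces to a Herbrand quotient $h(G,-)=[H^2(G,-)]/[H^1(G,-)]$. Let $Z^0$ be the maximal central torus of $H$. For $k$ equal to $K$ or $K_w$, let $Y(k)$ be the lattice of $k$-rational cocharacters of $Z^0$. For archimedean $v$ put $Y_v=\bigoplus_{w\mid v}Y(K_w)$. For other $v$ let $Y_v$ be the quotient of $Z^0(K_v)\cap W_v$ by its maximal compact subgroup.

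\begin{corollary}\label{cyc}
Let $G$ be cyclic with generator $\sigma$. Then $M_{K/F}/M_F$ is the mean value of
\[
[\Sh]\,[E^G:E_F]\,h(G,E)\prod_v\ell_v(\varepsilon,\kappa)
\]
over $\varepsilon\in E^G/N_GE$ and $\kappa\in A^\vee$. The sum defining $\ell_v(\varepsilon,\kappa)$ runs over the $\sigma$-conjugacy classes of solutions $u\in W_v$ of $u\,\sigma(u)\cdots\sigma^{n-1}(u)=\varepsilon$. Moreover,
\[
h(G,E)=h(G,Y(K))^{-1}\prod_vh(G,Y_v).
\]
\end{corollary}

\begin{proof}
Represent $H^2(G,E)=E^G/N_GE$ by the usual cocycles and put $u=c_\sigma$. This gives the first two assertions. The norm one adeles of $Z^0$ are compact modulo $Z^0(K)$. Hence the logarithm map sends $E\cap Z^0(K)$, with finite kernel, onto a lattice in the kernel of the degree map $\bigoplus_vY_v\otimes\mathbb R\to Y(K)\otimes\mathbb R$. The degree map is onto because $S\ne\emptyset$. The Herbrand quotient of a finitely generated module depends only on the associated real representation, so the last formula follows.
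\end{proof}

We now remove the weights. Take $E=Z(K)\cap W$, and put $X=H(\A_K)/W$ and $X_v=H(K_v)/W_v$. Let $\mathcal B$ be the set of subgroups $B\subset H(K)\rtimes G$ which contain $E$, map onto $G$ and fix a point of $X$. For such $B$, the quotient $B/E$ is finite. Put $B_0=B\cap H(K)$. Following P.~Hall's method of inversion \cite{Hall}, define integers $\omega(B)$ recursively by
\begin{equation}\label{om}
\sum_{B'\in\mathcal B,\ B'\subset B}\omega(B')=[B_0:E].
\end{equation}

Let $H_B$ be the centralizer of $B$ in $R_{K/F}H$, and let $N_B$ be the normalizer of $B$ in $H(K)$. Put $W_{B,v}=H_B(F_v)\cap W_v$ and $W_B=\prod_vW_{B,v}$. Define
\begin{gather*}
a(B)=[N_B:E\,H_B(F)],\qquad M_B=\mass\big(H_B(F)\backslash H_B(\A_F),W_B/E^G\big),\\
\ell_v(B)=\sum_{z\in H_B(F_v)\backslash X_v^B}[W_{B,v}:H_B(F_v)_z].
\end{gather*}
The indices in the last sum are defined, because the conjugates of $W_v$ are commensurable. The index $a(B)$ is finite. Indeed, the automorphisms of $B$ which are trivial on $E$ and on $B/E$, taken modulo conjugation by $E$, form the finite group $H^1(B/E,E)$.

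\begin{theorem}\label{exact}
We have
\[
[C_K^G]=M_{K/F}+\sum_B\frac{\omega(B)}{a(B)}\,M_B\prod_v\ell_v(B),
\]
where $B$ runs over the $H(K)$-conjugacy classes in $\mathcal B$ with $B_0\neq E$. The sum is finite, all terms are finite, almost all $\ell_v(B)$ equal $1$, and $\dim H_B<\dim H$.
\end{theorem}

\begin{proof}
By \eqref{om}, the sum $[\Delta_x]^{-1}\sum_{B\subset\wt\Gamma_x}\omega(B)$ equals $1$ if $x$ is ambiguous. Otherwise it is empty. The groups with $B_0=E$ have $\omega(B)=1$ and together contribute $m(x)$.

There are finitely many $H(K)$-orbits of pairs $(z,B)$ with $z\in X^B$, because $C_K$ and the $\wt\Delta_x$ are finite. Summing over $x$ and grouping these orbits according to $B$, we get
\[
[C_K^G]=M_{K/F}+\sum_B\omega(B)\mass(X^B,N_B/E).
\]
By \eqref{mass}, the last mass is $a(B)^{-1}\mass(X^B,H_B(F)/E^G)$. Moreover $H_B(F)$ has finitely many orbits on $X^B$.

Since $B$ is finitely generated, it fixes the base point of $X_v$ for almost all $v$. So $H_B(\A_F)\backslash X^B$ is the restricted product of the sets $H_B(F_v)\backslash X_v^B$. This product is finite. Hence for almost all $v$ the only orbit is that of the base point, and then $\ell_v(B)=1$. By \eqref{mass}, an adelic orbit with stabilizer $Q$ has mass $[W_B:Q]\,M_B$. Summing over the adelic orbits gives $M_B\prod_v\ell_v(B)$.

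Finally, $B$ permutes transitively the factors of $(R_{K/F}H)_K=H_K^n$. So $(H_B)_K$ embeds in the centralizer of $B_0$ in $H_K$. This is a proper subgroup, since $B_0\ne E$ contains a noncentral element.
\end{proof}

This completes the proof of the Main Theorem.

\section{Tori and indefinite groups}

For an indefinite group the standard triple has $H=T$. Take $E=T(K)\cap W$, and let $A_W$ be the image of $H^1(G,W)\to A$. Let $H^2(G,E)^\natural$ be the subgroup of those $\eta$ which are the coboundary of some $c\colon G\to W$ with $\ob(c)=0$. Thus $\eta$ must vanish in every $H^2(G,W_v)$ and satisfy one reciprocity condition, with values in $A/A_W$. Write
\[
\ell_v=\ell_v(1,1)=[H^1(G,W_v)]\big/[W_v^G:W_{F,v}].
\]

\begin{theorem}\label{indef}
If $H$ is indefinite, then
\[
\frac{[C_K^G]}{[C_F]}=\frac{[\Sh]\,[E^G:E_F]\,[H^2(G,E)^\natural]}{[A_W]\,[H^1(G,E)]}\prod_v\ell_v .
\]
If $G$ is cyclic and $E^\natural\subset E^G$ is the preimage of $H^2(G,E)^\natural$, then
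\[
\frac{[C_K^G]}{[C_F]}=\frac{[\Sh]\,[E^G:E_F]\,h(G,E)}{[A_W]\,[E^G:E^\natural]}\prod_v\ell_v,
\]
with $h(G,E)$ given by Corollary \ref{cyc}.
\end{theorem}

\begin{proof}
As $W$ is commutative, $W^c=W^G$ for all $c$. The classes $c\in H^1_\eta(G,W)$ with $\ob(c)=0$ form a torsor under $\Ker[H^1(G,W)\to A]$ if $\eta\in H^2(G,E)^\natural$. Otherwise there are none. Now apply the first formula of Theorem \ref{weighted}.
\end{proof}

Consider now the situation of \cite{GA1}. Outside $S$, the groups $W$ and $W_F$ consist of the integral points of the connected N\'eron--Raynaud models of $T_K$ and $T$. For $v\in S$, Shapiro's lemma gives $\ell_v=[H^1(G_w,T(K_w))]$, where $G_w$ is the decomposition group. For $v\notin S$, let $I\subset G_w$ be the inertia group. Let $\Phi$ be the group of coinvariants of the cocharacter lattice of $T$ under the absolute inertia group of $K_w$, and let $\varphi$ be a Frobenius element of $F_v$.

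\begin{lemma}\label{neron}
For every $v\notin S$ we have $\ell_v=\big[\widehat H^0(I,\Phi)^{\varphi}\big]$.
\end{lemma}

\begin{proof}
Let $\breve K$ and $\breve F$ be the completed maximal unramified extensions of $K_w$ and $F_v$. Let $\breve W$ and $\breve W_F$ be the corresponding groups of integral points. The Kottwitz homomorphism gives exact sequences
\[
1\to\breve W\to T(\breve K)\to\Phi\to0,\qquad 1\to\breve W_F\to T(\breve F)\to\Phi_I\to0,
\]
and the inclusion $T(\breve F)\subset T(\breve K)$ induces the norm map $\Phi_I\to\Phi^I$ \cite[\S7]{Ko3}, \cite[Ch.~11]{KP}. Since $H^1(\breve F,T)=0$, we have $H^1(I,T(\breve K))=0$. Therefore
\[
H^1(I,\breve W)=\widehat H^0(I,\Phi),\qquad Q:=\breve W^I/\breve W_F=\widehat H^{-1}(I,\Phi).
\]

Let $\mathcal W=I\rtimes\langle\varphi\rangle$ be the Weil group of $\breve K/F_v$. Lang's theorem for $\breve W$ gives $H^1(G_w,W_w)=H^1(\mathcal W,\breve W)$. Lang's theorem for $\breve W_F$ gives $H^1(\langle\varphi\rangle,\breve W^I)=Q_\varphi$ and $W_v^G/W_{F,v}=Q^\varphi$. The inflation-restriction sequence now reads
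\[
0\to Q_\varphi\to H^1(G_w,W_w)\to\widehat H^0(I,\Phi)^\varphi\to0.
\]
As $Q$ is finite, $[Q_\varphi]=[Q^\varphi]$, and the lemma follows.
\end{proof}

\begin{remark}
The factors $\ell_v$ are not those which bear this name in \cite{GA1}. For $T=\mathbb G_m$ we have $A=\Sh=0$, $\ell_v=1$ for $v\in S$, and $\ell_v=e_v$ otherwise. If $G$ is cyclic, then $h(G,E)=n^{-1}\prod_{v\in S}[K_w:F_v]$, and $E^\natural=E^G\cap N_{K/F}K^*$ by Hasse's norm theorem. This recovers Theorem \ref{chev}.
\end{remark}

\section{Definite groups}

Let $v$ be a nonarchimedean prime which is at most tamely ramified in $K$. Suppose that $W_v=\cH(\cO_{K_v})$ and $W_{F,v}=\cH(\cO_v)$ for a reductive model $\cH$. Let $k$ be the residue field of $v$, of order $q$, and put $e=e_v$. Let $\mathfrak m$ be the radical of $\cO_{K_v}$ and put $k'=\cO_{K_v}/\mathfrak m$. For $c\in Z^1_\eta(G,\cH(k'))$, let $\delta(c)$ be the codimension of the subspace fixed by $c(I)$ in the Lie algebra of $\cH$ over the residue field of $w$. For a homomorphism $\phi\colon\mu_e\to\cH_k$, let $\delta(\phi)$ be the codimension of its centralizer.

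\begin{lemma}\label{tame}
We have
\[
\ell_v(\eta,\kappa)=\frac{[\cH(k)]}{[\cH(k')]}\sum_{c\in Z^1_\eta(G,\cH(k'))}\kappa(\nu c)\,q^{-\delta(c)/2},
\]
where $\kappa(\nu c)$ is evaluated on any lift of $c$ to $Z^1_\eta(G,W_v)$. In particular,
\[
\ell_v(1,1)=\sum_{\phi\in\Hom_k(\mu_e,\cH_k)}q^{-\delta(\phi)/2}.
\]
\end{lemma}

\begin{proof}
Put $L_j=\mathfrak m^j\operatorname{Lie}\cH(\cO_{K_v})$, and let $W_j$ be the congruence subgroup of level $\mathfrak m^j$. For $j\geq1$ we have $W_j/W_{j+1}=L_j/L_{j+1}$. By tameness, $\cO_{K_v}$ has an element of trace $1$. So every $\cO_{K_v}$-module with a semilinear action of $G$ is cohomologically trivial. By successive approximation, we obtain the following:
\begin{itemize}
\item reduction is a bijection $H^1_\eta(G,W_v)\to H^1_\eta(G,\cH(k'))$;
\item $W_v^c/W_1^c=\cH(k')^c$;
\item $[W_1^c:W_j^c]=[L_1^c:L_j^c]$ for all $j\ge1$.
\end{itemize}
For large $j$, an $F_v$-analytic chart of $H_c$ tangent to the identity maps $L_j^c$ onto $W_j^c$ and preserves volume. Hence $\vol(W^c_v)=[\cH(k')^c]\vol(L_1^c)$. We use the measure attached to a generator of the invariant top forms on $\cH$, and put $r=\dim H$. Thus $\vol(W_{F,v})=[\cH(k)]\,q^{-r}$.

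To compute $\vol(L_1^c)$, project to $w$ and pass to $\breve K$. Choose a uniformizer $\pi$ with $\pi^e\in\breve F$. The integral Lie algebra has a basis $x_1,\dots,x_r$ of eigenvectors for the twisted action of $I$, with eigenvalues in $\mu_e$. Choose $1\le a_i\le e$ so that $\pi^{a_i}x_i$ is invariant. These vectors form a basis of $L_1^c\otimes\cO_{\breve F}$, so $\vol(L_1^c)=q^{-\sum a_i/e}$.

Exactly $\delta(c)$ of the $a_i$ differ from $e$. These are symmetric under $a\mapsto e-a$, because the eigenvalues of a semisimple element in the adjoint representation are symmetric under inversion. So $\sum a_i/e=r-\delta(c)/2$, and
\[
[W_v^c:W_{F,v}]=q^{\delta(c)/2}\,[\cH(k')^c]/[\cH(k)].
\]
Summing over the orbits gives the first formula.

Now let $\eta=1$. By Shapiro's lemma and Lang's theorem, the classes of cocycles and their stabilizers are those of the Weil group $I\rtimes\langle\varphi\rangle$ with values in $\cH(\overline k)$. By Lang's theorem again, such a cocycle can be made trivial on $\varphi$, uniquely up to $\cH(k)$. It is then a Frobenius-equivariant homomorphism from $I=\mu_e(\overline k)$ to $\cH(\overline k)$. This gives the second formula.
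\end{proof}

For $\cH=\mathbb G_m$ the last sum is $e_v$, so $\ell_v(1,1)$ generalizes the ramification index. For simply connected groups it is the only term needed: taking $E=1$ in Theorem \ref{weighted} gives a single product.

\begin{corollary}
Let $H$ be semisimple and simply connected, with $H(K_v)$ compact for $v\in S$. Let $s(x)$ be the number of splittings of $\wt\Gamma_x\to G$. Then
\[
\sum_{x\in C_K^G}\frac{s(x)}{[\Gamma_x]}=\sum_{y\in C_F}\frac1{[\Gamma_y]}\cdot\prod_v\ell_v(1,1).\qed
\]
\end{corollary}

We finish with an example in which both parts of the Main Theorem are explicit. Twisted traces of this kind were first computed by Saito \cite{Sa}. Let $\cO$ be a maximal order in the definite quaternion algebra over $\Q$ of discriminant $b$. Let $K=\Q(\sqrt d)$, where $d>1$ is squarefree, $d\equiv1\bmod 4$ and $(d,3b)=1$. Let $H$ be the multiplicative group of the algebra, let $S=\{\infty\}$, and let $W$ and $W_F$ be defined by $\cO\otimes\cO_K$ and $\cO$. Write $\zeta$ for a primitive cube root of unity, and put
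\begin{gather*}
M_{\pm1}=\frac1{12}\prod_{p\mid b}(p-1),\qquad M_i=\frac12\prod_{p\mid b}\Big(1-\Big(\frac{-4}p\Big)\Big),\\
M_{\pm\zeta}=\frac13\prod_{p\mid b}\Big(1-\Big(\frac{-3}p\Big)\Big).
\end{gather*}
For $p\mid d$, put $\ell_p(\pm1)=p+1+2\big(\frac{\pm1}p\big)$. For $\gamma=i,\pm\zeta$, let $\ell_p(\gamma)$ be the number of square roots of $\gamma$ in $\Z[\gamma]/p$.

\begin{corollary}
We have
\[
[C_K^G]=\frac14\sum_{\gamma\in\{1,-1,i,\zeta,-\zeta\}}M_\gamma\prod_{p\mid d}\ell_p(\gamma).
\]
The terms $\gamma=\pm1$ add up to $M_{K/\Q}$.
\end{corollary}

\begin{proof}
Here $T=\mathbb G_m$, $E=\cO_K^*$ and $h(G,E)=1/2$. Also $M_\Q=M_1$, by Eichler's mass formula. The local factors of $\varepsilon=\pm1$ are $1$ at the split primes and, by Lang's theorem, at the inert primes.

Let $p\mid d$. If $\varepsilon$ is a square modulo $p$, it has two scalar and $p(p+1)$ other square roots in $\mathrm{GL}_2(\mathbb F_p)$. Otherwise it has $p(p-1)$, none of them scalar. Lemma \ref{tame} therefore gives the stated $\ell_p(\varepsilon)$, and Corollary \ref{cyc} gives the second assertion.

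The difference $[C_K^G]-M_{K/\Q}$ counts, with weight $1/[\Delta_x]$, the elements $\lambda\sigma\in\wt\Gamma_x$ modulo $E$ for which $\gamma=\lambda\sigma(\lambda)$ is not central. Since $\sigma(\gamma)=\lambda^{-1}\gamma\lambda$, the characteristic polynomial of $\gamma$ is rational. It is therefore $X^2-tX+1$ with $t\in\{0,\pm1\}$. As $[E:E^{1-\sigma}]=4$, the argument of Lemma \ref{count} shows that the difference is $\frac14\sum_tJ_t$. Here $J_t$ is the mass, under $H(K)/E^G$, of the set of pairs $(\lambda,z)$ with $z\in X^{\lambda\sigma}$ and $\gamma$ of trace $t$ and norm $1$.

Put $L=\Q(\gamma)$. By the Skolem--Noether theorem and Hilbert's Theorem 90, the $\lambda$ with given $t$ form at most one $\sigma$-conjugacy class, globally and locally, with twisted centralizer $L^*$. If the global class exists, then, as in Theorem \ref{exact},
\[
J_t=[\cO_L^*:\{\pm1\}]^{-1}\prod_pj_p,\qquad j_p=\sum_u[\cO_{L,p}^*:W_p^u].
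\]
The sum runs over the $\sigma$-conjugacy classes of $u\in W_p$ for which $u\sigma(u)$ has the characteristic polynomial of $\gamma$. We have used that $L$ has class number one.

For $p\nmid d$, these classes correspond to conjugacy classes in $(\cO\otimes\Z_p)^*$ with the same polynomial and centralizers. This is clear for split $p$ and is \cite[\S1]{Ko1} for inert $p$. So $j_p$ counts local optimal embeddings of $\cO_L$. It equals $1$ for $p\nmid b$ and $1-\big(\frac Lp\big)$ for $p\mid b$.

For $p\mid d$, the element $\gamma$ is regular modulo $p$. So we may assume that $u\sigma(u)=\gamma\in\mathrm{GL}_2(\Z_p)$, and then $u\in(\cO_L\otimes\cO_{K_p})^*$. Tame reduction gives $j_p=\ell_p(\gamma)$.

Finally, suppose that no $j_p$ vanishes. Then $L$ embeds in the quaternion algebra, and $\gamma$ is everywhere a local norm from $LK$. So the global class exists, by Hasse's norm theorem. Thus $J_t=M_\gamma\prod_{p\mid d}\ell_p(\gamma)$ in all cases.
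\end{proof}

\begin{remark}
For $b=2$ and $d=5$ we get $M_{K/\Q}/M_\Q=4$, whereas $[C_K^G]=[C_\Q]=1$. So part (a) of the Main Theorem is false without weights. One checks directly that $\wt\Delta_x$ is the product of $G$ and the alternating group of order $12$, so $m(x)=4/12$, as predicted. On the other hand, for fixed $b$ the last three terms are $O(d^{\,\epsilon})$ for every $\epsilon>0$, while $M_{K/\Q}\geq d/48$. Hence $[C_K^G]\sim M_{K/\Q}$ as $d\to\infty$.
\end{remark}

\section{Concluding remarks}

Over a number field, the results apply to every connected linear algebraic group. Indeed, the unipotent radical has strong approximation and trivial Galois cohomology. So passing to the reductive quotient preserves the class sets and the action of $G$. We have not treated nonreductive groups over function fields.

Two ingredients are not in closed form in general. For a noncommutative standard group, the factors $\ell_v(\eta,\kappa)$ at wild primes and at primes of bad reduction are given only as the finite sums \eqref{loc}. Likewise, the terms of Theorem \ref{exact} must be evaluated group by group, as the elliptic terms of an ordinary class number formula are. It would be interesting to know for which definite groups they are negligible as the discriminant of $K$ grows.

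\end{document}
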